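\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=0mm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\would}{\mathbin{>}}
\newcommand{\then}{\mathbin{\supset}}
\newcommand{\nec}{\Box}
\newcommand{\pos}{\Diamond}
\newcommand{\QC}{\mathsf{QC2}}
\newcommand{\QST}{\mathsf{QST}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}

\title{Completeness and Decidability in\\ Quantified Conditional Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kocurek, Walsh, and Weiss have shown that Stalnaker's first-order logic of conditionals cannot be axiomatized when selection functions are defined on all propositions. How much of it can be? We prove that the original axioms of Stalnaker and Thomason are complete for this semantics on every formula in which each conditional has either a closed antecedent or a single free variable. Identity, nesting, and arbitrary first-order quantification are allowed. The result is sharp: any other count of free variables yields a fragment that has no recursive axiomatization. We also prove that the guarded fragment is decidable, although its conditionals may have any number of free variables and the original axioms are incomplete for it. Finally, for every quantifier prefix, we determine whether the standard axioms suffice, whether satisfiability is decidable, and whether any axiomatization exists.

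\bigskip\noindent\textbf{Keywords.} Conditionals; Completeness; Decidability; Guarded fragment; Quantifiers; Selection functions.
\end{abstract}

\section{Introduction}

\citet[p.~98]{S68} asked for an account of the formal properties of the conditional, regarded as an operation on propositions. He named this the \emph{logical problem of conditionals}. His semantics gives it a precise form. A selection function picks, for each set of worlds $P$ and each world $w$, the $P$-world nearest to $w$, and the problem is to axiomatize the resulting validities. In the absence of quantifiers, the logic $\mathsf{C2}$ does this. For the first-order language, \citet{ST70} gave a system, here called $\QST$, together with a completeness theorem. But their selection functions act on formulas, and so they ignore the propositions that no formula expresses.

Two recent papers show that the difference matters. \citet{KWWa} argue that neither $\QST$ nor its constant domain counterpart $\QC$ is the logic of a class of frames whose selection functions act on all propositions. \citet{KWWb} then prove that the logic of Stalnaker's frames interprets arithmetic, so that it has no recursive axiomatization at all.

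These results leave a Stalnakerian with little guidance. The intended applications, such as laws of nature and rational choice, need both quantifiers and selection on arbitrary propositions. If the axioms find no fault with a theory of that kind, does it have a model of the intended sort? The first paper closes by asking to what extent the logical problem can be solved. We answer this question with three results.

The first and main result is a completeness theorem. Call a formula \emph{tame} if each conditional in it has a closed antecedent or has only one free variable. Generalizations such as $\forall x(F(x)\would G(x))$ are tame. So is the claim that if a certain act were performed, everyone would stand in a certain relation to everyone else. Tame formulas may contain identity, predicates of any arity, any pattern of quantifiers, and conditionals nested to any depth. We prove:
\begin{quote}
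A tame formula is valid on all Stalnakerian frames if and only if it is a theorem of $\QST$. The same holds for $\QC$ and constant domains.
\end{quote}
(See Theorems~\ref{thm:tame} and~\ref{thm:variable}.) Moreover, classify conditionals by how many variables are free in the antecedent and how many are free altogether. Admitting even one class that is not tame makes validity $\Pi^1_1$-hard (Theorem~\ref{thm:dichotomy}). Thus, among fragments so defined, the logical problem is solvable exactly where Stalnaker and Thomason's axioms already solve it.

The second result shows that one can go beyond those axioms by restricting the quantifiers instead. The \emph{guarded} fragment allows conditionals with any number of free variables, as in the relational law
\[
\forall x\forall y\big(R(x,y)\would\exists z(S(x,y,z)\wedge(F(z)\would G(x,y)))\big).
\]
It can detect that nearness is well-founded, and both $\QC$ and $\QST$ are incomplete for it. Nevertheless, it is decidable (Theorem~\ref{thm:guarded}).

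The third result classifies all quantifier prefixes, over constant domains (Theorem~\ref{thm:prefix}):
\begin{center}
\begin{tabular}{lll}
Prefix & Satisfiability & Same as $\QC$-consistency?\\\hline
no $\exists$ after a $\forall$ & decidable & yes\\
exactly one $\forall$, with an $\exists$ after it & decidable & no\\
all others & $\Sigma^1_1$-hard & no
\end{tabular}
\end{center}
The lower bound uses only two variables, monadic predicates, and unnested conditionals. It thereby sharpens the theorem of \citet{KWWb}, whose encoding uses ternary predicates and more variables.

There are precedents for this kind of project in modal logic. The negative results above descend from \citet{M84} and \citet{C97}; see also \citet{FHK00} on well-founded orders in first-order conditional logic. On the positive side, \citet{HWZ00} isolated the \emph{monodic} formulas, in which modal operators govern at most one free variable. Tame formulas include the monodic ones. \citet{WZ02} axiomatized monodic temporal logic over $\mathbb N$, and showed that this becomes impossible once identity is added. For Stalnaker's conditional, identity turns out to be harmless. The guarded fragment is due to \citet{ANB98}, and our use of it rests on the tree models of \citet{G99}. Monodic guarded fragments of modal logics are treated by \citet{A25}; our decidability theorem does not assume monodicity. We know of no earlier frame completeness or decidability theorem for these fragments of Stalnaker's logic.

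Both positive results use an idea of \citet{Ad75}, developed by \citet{GP91} and, with transfinite ranks, by \citet{LM92}. Conditionals are jointly tenable when each nonempty subset of them has a world that verifies one member and falsifies none. The main new step is to produce such a world for an \emph{arbitrary} set of instances of tame conditionals, although the axioms speak only about \emph{definable} sets. We do so by permuting the individuals of a world. Permuted copies of worlds are a familiar device in quantified modal logic \citep[e.g.,][]{F78}.

Section~\ref{sec:sem} presents the semantics and Adams's criterion. Section~\ref{sec:logics} recalls the logics and repairs an example from \citet{KWWa}. We prove completeness in Section~\ref{sec:tame}, decidability in Section~\ref{sec:guarded}, and the two classifications in Section~\ref{sec:limits}. Section~\ref{sec:refine} treats variable domains and stronger outer modalities, and Section~\ref{sec:conclusion} lists some open questions.

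\section{Semantics}\label{sec:sem}

\subsection{Selection Function Semantics}

\begin{definition}
The language $\mathcal L$ has individual variables, rigid individual constants, and countably many $n$-place predicates for each $n\geq0$. Its formulas are built from atoms $P(t_1,\dots,t_n)$ and $\bot$ using $\then$, $\would$, and $\forall$. The language $\mathcal L_=$ adds identity. The other classical operators are abbreviations, as are $\nec\phi:=\neg\phi\would\bot$ and $\pos\phi:=\neg(\phi\would\bot)$.
\end{definition}

A constant behaves like a variable that is never bound. Since we can replace free variables by new constants, it suffices to study sentences.

\begin{definition}
A \emph{Stalnakerian frame} $\tup{W,R,f,D,d}$ consists of nonempty sets $W$ and $D$, a relation $R$ on $W$, local domains $d(w)\subseteq D$, and sets $f(P,w)\subseteq R(w)$, for all $P\subseteq W$ and $w\in W$, such that:
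\begin{enumerate}
\item $f(P,w)\subseteq P$; \hfill(Success)
\item $w\in P$ implies $w\in f(P,w)$; \hfill(Centering)
\item $f(P,w)=\varnothing$ implies $P\cap R(w)=\varnothing$; \hfill(LA)
\item $f(P,w)\subseteq Q$ and $f(Q,w)\subseteq P$ imply $f(P,w)=f(Q,w)$; \hfill(Uniformity)
\item $|f(P,w)|\leq1$. \hfill(Uniqueness)
\end{enumerate}
The domain is \emph{constant} if $d(w)=D$ for every $w$. A \emph{Stalnakerian model} adds a value in $D$ for each constant and an extension $I(P,w)\subseteq D^n$ for each $n$-place predicate at each world.
\end{definition}

We allow members of $D$ to occur in sentences as parameters, and we write $[\phi]$ for the set of worlds at which $\phi$ is true. Atoms, identity, and the classical connectives are interpreted as usual, and:
\begin{align*}
w\Vdash\forall x\phi(x)&\quad\text{iff}\quad w\Vdash\phi(a)\text{ for all }a\in d(w),\\
w\Vdash\phi\would\psi&\quad\text{iff}\quad f([\phi],w)\subseteq[\psi].
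\end{align*}
When $f([\phi],w)=\{v\}$, we say that $v$ is \emph{selected for $\phi$} at $w$. A sentence is \emph{satisfiable} if it is true at some world of a Stalnakerian model, and \emph{valid} if its negation is not satisfiable. \textbf{Domains are constant unless we say otherwise.} Omitting LA does not change the logic \citep[Cor.~1]{KWWb}, so our results also apply to the frames that are there called weakly Stalnakerian.

The semantics of Stalnaker and Thomason can be put in the following form.

\begin{definition}
A \emph{Henkin model} is like a Stalnakerian model, except that $R$ and LA are omitted and $f(P,w)$ is defined only for $P$ in some family of \emph{admissible} sets. Conditions 1, 2, 4, and 5 must hold for admissible sets, and the truth clauses must assign an admissible set to every sentence with parameters.
\end{definition}

Selection on formulas fits this definition, since by Success and Uniformity it depends only on the truth set of the formula. Every Stalnakerian model is a Henkin model.

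\begin{lemma}\label{lem:basic}
Let $P\subseteq Q$ be admissible sets in a Henkin model.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f(Q,w)\subseteq P$, then $f(P,w)=f(Q,w)$.
\item If $f(P,w)\neq\varnothing$, then $f(Q,w)\neq\varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
Success gives $f(P,w)\subseteq Q$, so (a) follows from Uniformity. For (b), apply (a) on the assumption that $f(Q,w)=\varnothing$.
\end{proof}

\subsection{Lists and Confirmation}

A \emph{list} is a sequence indexed by a nonzero ordinal; repetitions are allowed. Suppose each $w\in W$ is given a list of worlds that begins with $w$. Let $R(w)$ be the set of its entries, and let $f(P,w)$ contain just the first entry in $P$, if there is one. Conditions 1--5 are then immediate. All our Stalnakerian frames will be built in this way.

\begin{definition}
A \emph{demand} on a set $U$ is a pair $(A,B)$ of subsets of $U$, marked as either \emph{live} or \emph{void}; for a void demand, $B=\varnothing$. We call $A$ its \emph{antecedent}. The members of $A\cap B$ \emph{verify} the demand, and those of $A\setminus B$ \emph{falsify} it. An element \emph{confirms} a family of demands if it verifies at least one and falsifies none.

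A list \emph{meets} a live demand if it has an entry in $A$ and the first such entry is in $B$. It meets a void demand if it has no entry in $A$.
\end{definition}

\begin{lemma}\label{lem:list}
Let $J$ be a family of demands on $U$, none of which is falsified by $u_0\in U$. Suppose that every subfamily containing a live demand is confirmed by some member of $U$. Then some list beginning with $u_0$ meets all the demands in $J$.
\end{lemma}
\begin{proof}
At stage $\xi\geq1$, let $\Delta_\xi$ consist of the demands whose antecedent contains no $u_\zeta$ with $\zeta<\xi$. If $\Delta_\xi$ contains a live demand, choose $u_\xi$ confirming $\Delta_\xi$. Otherwise stop. Each stage removes a demand, so the construction stops, and by then the antecedent of every live demand contains an entry. The first entry in the antecedent of a demand $(A,B)$ never falsifies it, and so lies in $B$. In particular, the antecedent of a void demand contains no entry.
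\end{proof}

In a Henkin model, each sentence $\phi\would\psi$ determines a demand at each world $w$, which we write as a pair of sentences $(\phi,\theta)$. If no world is selected for $\phi$ at $w$, the demand is void and $\theta=\bot$. Otherwise it is live, and $\theta$ is whichever of $\psi$ and $\neg\psi$ holds at the selected world. In either case,
\begin{equation}\label{eq:demand}
f([\phi],w)\subseteq[\theta].
\end{equation}
By Centering, $w$ falsifies none of its own demands.

\begin{lemma}\label{lem:union}
In a Stalnakerian model, every family of demands at $w$ that contains a live demand is confirmed by some world.
\end{lemma}
\begin{proof}
Let $Q$ be the union of the antecedents. By Lemma~\ref{lem:basic}(b), $f(Q,w)=\{v\}$ for some $v$. Then $v$ lies in some antecedent. By Lemma~\ref{lem:basic}(a), it is selected for each antecedent in which it lies. Now use \eqref{eq:demand}.
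\end{proof}

In a Henkin model the set $Q$ need not be admissible. This is the obstacle that a completeness proof has to overcome.

\section{Quantified Conditional Logics}\label{sec:logics}

We follow the terminology of \citet{KWWa}.

\begin{definition}
$\QC$ extends classical first-order logic, applied to all formulas of $\mathcal L$, by:
\begin{enumerate}[leftmargin=4em]
\item[(ID)] $\phi\would\phi$
\item[(CSO)] $((\phi\would\psi)\wedge(\psi\would\phi)\wedge(\phi\would\chi))\then(\psi\would\chi)$
\item[(CMP)] $(\phi\would\psi)\then(\phi\then\psi)$
\item[(CEM)] $(\phi\would\psi)\vee(\phi\would\neg\psi)$
\item[(BF)] $\forall x(\phi\would\psi)\then(\phi\would\forall x\psi)$, for $x$ not free in $\phi$
\item[(RCK)] from $\bigwedge_i\psi_i\then\chi$, infer $\bigwedge_i(\phi\would\psi_i)\then(\phi\would\chi)$.
\end{enumerate}
$\QC_=$ adds, in $\mathcal L_=$, the axioms $x=x$, $x=y\then(\phi\equiv\phi[y/x])$, and $x\neq y\then\nec x\neq y$. Finally, $\QST$ is the variable domain system of \citet{ST70}, in the language $\mathcal L_=$.
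\end{definition}

All we need about these systems is the following known result. Part (b) is Stalnaker and Thomason's theorem. Both parts are stated in \citet[Thms.~1--2]{KWWa}.

\begin{theorem}\label{thm:henkin}
\textup{(a)} A sentence is consistent in $\QC_{(=)}$ iff it is true somewhere in a constant domain Henkin model for $\mathcal L_{(=)}$. \textup{(b)} A sentence is consistent in $\QST$ iff it is true somewhere in a variable domain Henkin model for $\mathcal L_=$.
\end{theorem}

We recall the construction for (a), since it also applies when further schemata are added. Adjoin infinitely many constants. As worlds, take the maximal consistent sets of sentences that contain $\forall x\phi(x)$ whenever they contain every $\phi(c)$. For a world $\Gamma$, the set $\{\psi:(\phi\would\psi)\in\Gamma\}$ is either inconsistent or a world, by RCK, CEM, and BF. In the latter case it is selected for $\phi$. ID, CMP, and CSO give Success, Centering, and Uniformity. With identity, one keeps only the worlds that agree with a given world on the sentences $c=c'$, and identifies constants accordingly. The identity axioms and the theorem $\nec\phi\then(\psi\would\phi)$ ensure that these worlds are closed under selection.

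\begin{lemma}\label{lem:identity}
Every $\QC$-consistent sentence is true somewhere in a constant domain Henkin model for $\mathcal L_=$.
\end{lemma}
\begin{proof}
Take a Henkin model for $\mathcal L$. Keep $W$ and $f$, replace $D$ by $D\times\omega$, and let $(a,n)$ behave as $a$ with respect to all predicates. Give each constant a copy of its old value. We claim that, for each $\mathcal L_=$-formula $\phi(\vec x)$ and each pattern $e$ of identities among $\vec x$ and the constants of $\phi$, there is an $\mathcal L$-formula $\phi^e(\vec x)$ with this property: if $\vec a$ has pattern $e$, then $\phi(\vec a)$ has the truth set that $\phi^e$ had at the projection of $\vec a$.

Identity atoms become $\top$ or $\bot$, and the translation commutes with $\then$ and $\would$. For $\forall y$, conjoin the finitely many cases in which $y$ equals one of the given terms with the universally quantified case in which $y$ is new. A new element can have any projection, since each old element has infinitely many copies. This proves the claim, so all truth sets are admissible. Formulas without identity plainly keep their truth values.
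\end{proof}

We will need an explicit witness to incompleteness. The one offered by \citet{KWWa} requires a correction.

\begin{remark}
That paper (arXiv:2602.04073) uses the sentence
\[
\mathsf{DS}:=\exists x\top\wedge\forall x\pos F(x)\wedge\forall x\exists y((F(x)\vee F(y))\would\neg F(x)).
\]
In fact $\QC\vdash\neg\mathsf{DS}$. Suppose $\mathsf{DS}$ holds at $w$ in a constant domain Henkin model. By Lemma~\ref{lem:basic}, some $v$ is selected for $\exists xF(x)$. If $v\Vdash F(a)$, then $v$ is also selected for every $F(a)\vee F(b)$, contradicting the last conjunct. The ordering model used in that paper to satisfy $\mathsf{DS}$ violates BF: at its base point, $\forall x(\exists zF(z)\would\neg F(x))$ is true and $\exists zF(z)\would\forall x\neg F(x)$ is false. The incompleteness theorem itself is correct. It follows from \citet{KWWb}, and Proposition~\ref{prop:delta} restores the original argument by confining the descending sequence to a nonrigid predicate.
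\end{remark}

Write $\phi\prec\psi$ for $(\psi\would\phi)\wedge\neg(\phi\would\psi)$.

\begin{lemma}\label{lem:descent}
In a Stalnakerian model, with constant or variable domains, there are no sentences $\phi_0,\phi_1,\dots$ and world $w$ such that $w\Vdash\phi_{n+1}\prec\phi_n$ for all $n$.
\end{lemma}
\begin{proof}
Otherwise some world is selected for $\phi_1$, so $f(\bigcup_n[\phi_n],w)=\{v\}$ for some $v$. Say $v\Vdash\phi_n$. Then $v$ is selected for $\phi_n$, so it satisfies $\phi_{n+1}$, so it is selected for $\phi_{n+1}$. Hence $w\Vdash\phi_{n+1}\would\phi_n$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:delta}
Let $\delta:=\forall x\exists y(P(y)\wedge(P(x)\then(H(y)\prec H(x))))$. Then $\exists x\top\wedge\delta$ is unsatisfiable, even with variable domains, but it is consistent in $\QC$, $\QC_=$, and $\QST$.
\end{proposition}
\begin{proof}
Iterating the choice of $y$ contradicts Lemma~\ref{lem:descent}. For consistency, let $(N,\leq)$ be a proper elementary extension of $(\mathbb N,\leq)$. Put $D=N$ and $W=N\cup\{w\}$. At $w$, let $P$ hold of the nonstandard elements. At $k\in N$, let $H$ hold of the elements $a\leq k$. All other extensions are empty. Call $X\subseteq W$ admissible if $X\cap N$ is definable with parameters in $(N,\leq)$. Put $f(X,k)=X\cap\{k\}$. Let $f(X,w)$ contain the least member of $X$, if $X\neq\varnothing$, counting $w$ as below $N$. This least member exists by elementarity.

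At worlds in $N$, the conditional is material, so all truth sets are admissible. Thus we have a Henkin model. If $a$ is nonstandard, then so is $a-1$, and $w\Vdash H(a-1)\prec H(a)$. Hence $w\Vdash\delta$.
\end{proof}

\section{Completeness for Tame Formulas}\label{sec:tame}

\begin{definition}
The \emph{shape} of $\phi\would\psi$ is $(i,j)$, where $i$ is the number of variables free in $\phi$ and $j$ is the number free in $\phi\would\psi$. Constants are not counted. A shape is \emph{tame} if $i=0$ or $j=1$. A formula is tame if all its conditional subformulas have tame shapes.
\end{definition}

\begin{proposition}\label{prop:transfer}
If a tame sentence is true somewhere in a constant domain Henkin model $\M$ for $\mathcal L_=$, then it is true somewhere in a Stalnakerian model with the same domain.
\end{proposition}

Let $\chi$ be the sentence, and let $\M,w_0\Vdash\chi$. Let $\Sigma$ be the set of conditional subformulas of $\chi$, and let $K$ be the set of values of its constants. The worlds of the new model will be the members of
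\[
U:=\{(v,\pi):v\in W\text{ and }\pi\text{ is a permutation of }D\text{ fixing }K\text{ pointwise}\}.
\]
Think of $(v,\pi)$ as a copy of $v$ in which $a$ plays the role that $\pi a$ plays in $v$.

Fix $w\in W$. For each $\phi\would\psi$ in $\Sigma$ and each assignment $\vec a$ to its free variables, the instance $\phi(\vec a)\would\psi(\vec a)$ has a demand $(\phi(\vec a),\theta(\vec a))$ at $w$. We record it as a triple $(\phi,\theta,\vec a)$, and we regard it as the following demand on $U$:
\[
\big(\{(v,\pi):v\Vdash\phi(\pi\vec a)\},\ \{(v,\pi):v\Vdash\theta(\pi\vec a)\}\big).
\]
Let $J_w$ be the family of these demands. The next claim is the heart of the proof.

\begin{claim}\label{cl:confirm}
Every $\Delta\subseteq J_w$ that contains a live demand is confirmed by a member of $U$.
\end{claim}

\begin{proof}
Call a demand \emph{closed} if $\phi$ has no free variables. By tameness, any other demand has the form $(\phi,\theta,a)$ for a single individual $a$. We say that it is \emph{about} $a$.

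\emph{Step 1: Profiles.} The \emph{profile} $t(a)$ of an individual $a$ is the set of pairs $(\phi,\theta)$ such that $(\phi,\theta,a)$ is a demand in $\Delta$ about $a$. There are only finitely many profiles. Let $C$ consist of $K$ and the individuals whose profile is shared by only finitely many individuals. Then $C$ is finite. Let $T$ be the set of profiles of individuals outside $C$. For each $t\in T$, the set $D_t:=\{a\notin C:t(a)=t\}$ is infinite. Define
\[
\alpha_t(x):=\bigvee_{(\phi,\theta)\in t}\phi(x),\qquad
\gamma_t(x):=\alpha_t(x)\wedge\bigwedge_{(\phi,\theta)\in t}(\phi(x)\then\theta(x)).
\]
Let $\eta$ be the disjunction of the antecedents of those demands in $\Delta$ that are closed or are about members of $C$. There are finitely many such antecedents. An empty disjunction is $\bot$.

To each demand in $\Delta$ we assign a \emph{block}. This is $\alpha_{t(a)}(a)$ if the demand is about some $a\notin C$, and it is $\eta$ otherwise. The antecedent of a demand is a disjunct of its block. So Lemma~\ref{lem:basic}(a) and \eqref{eq:demand} give:
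\begin{itemize}
\item[$(\star)$] If $u$ is selected at $w$ for the block of a demand, then $(u,\id)$ does not falsify that demand. In particular, if $u$ is selected for $\alpha_{t(a)}(a)$, where $a\notin C$, then $u\Vdash\gamma_{t(a)}(a)$.
\end{itemize}

\emph{Step 2: A world that falsifies nothing.} The sets $D_t$ need not be definable. We therefore ignore which individual has which profile, and consider the sentence
\[
\beta:=\eta\vee\exists x\Big(\bigwedge_{c\in C}x\neq c\ \wedge\ \bigvee_{t\in T}\gamma_t(x)\Big).
\]
By $(\star)$ and Success, $f([\alpha],w)\subseteq[\beta]$ for every block $\alpha$. Hence, by Uniformity,
\begin{equation}\label{eq:block}
f([\beta],w)\subseteq[\alpha]\quad\text{implies}\quad f([\beta],w)=f([\alpha],w).
\end{equation}
Some world is selected for the block of a live demand, by Lemma~\ref{lem:basic}(b). So \eqref{eq:block} rules out $f([\beta],w)=\varnothing$. Let $v$ be selected for $\beta$. If $v$ satisfies the antecedent of a demand in $\Delta$, then it satisfies that demand's block, and by \eqref{eq:block} it is selected for the block. It follows from $(\star)$ that $(v,\id)$ falsifies no demand in $\Delta$.

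\emph{Step 3: A copy that verifies something.} If $v\Vdash\eta$, then $(v,\id)$ confirms $\Delta$. Otherwise, $v\Vdash\gamma_t(b)$ for some $b\notin C$ and $t\in T$. If $b\in D_t$, then again $(v,\id)$ confirms $\Delta$. So suppose that $b\in D_s$, where $s\neq t$. Since $D_t$ and $D_s$ are infinite, there is a permutation $\pi$ that maps $D_t$ onto $D_t\cup\{b\}$, maps $D_s$ onto $D_s\setminus\{b\}$, and fixes everything else. Put $a_0=\pi^{-1}b$.

We check that $(v,\pi)$ confirms $\Delta$. The antecedents of closed demands are false at $v$, since $\eta$ is. If $a\neq a_0$, then $t(\pi a)=t(a)$. So if $(v,\pi)$ falsified a demand $(\phi,\theta,a)\in\Delta$, then $(v,\id)$ would falsify $(\phi,\theta,\pi a)\in\Delta$, contrary to Step~2. Finally, $t(a_0)=t$ and $v\Vdash\gamma_t(\pi a_0)$. This says that $(v,\pi)$ verifies a demand about $a_0$ and falsifies none of them.
\end{proof}

Since $(w,\id)$ falsifies no member of $J_w$, Lemma~\ref{lem:list} yields a list $(v_\xi,\pi_\xi)_\xi$ that begins with $(w,\id)$ and meets $J_w$. Choose such a list for each $w$, and give the world $(w,\rho)$ the list $(v_\xi,\pi_\xi\rho)_\xi$. Keep the domain and the values of the constants, and put
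\[
I^*(P,(v,\pi)):=\{\vec a:\pi\vec a\in I(P,v)\}.
\]
This defines a Stalnakerian model $\M^*$.

\begin{claim}\label{cl:truth}
For every subformula $\phi(\vec x)$ of $\chi$, we have $\M^*,(w,\rho)\Vdash\phi(\vec a)$ iff $\M,w\Vdash\phi(\rho\vec a)$.
\end{claim}
\begin{proof}
We use induction on $\phi$. The cases of atoms and quantifiers hold because $\rho$ is a bijection fixing $K$, and the Boolean cases are immediate. Consider $\phi\would\psi$. By the induction hypothesis, the entry $(v_\xi,\pi_\xi\rho)$ satisfies $\phi(\vec a)$ iff $v_\xi\Vdash\phi(\pi_\xi\rho\vec a)$, and likewise for $\psi$. The list $(v_\xi,\pi_\xi)_\xi$ meets the demand of $\phi(\rho\vec a)\would\psi(\rho\vec a)$ at $w$. If that demand is void, no entry satisfies $\phi(\vec a)$, and the conditional is true on both sides. If it is live, there is a first entry satisfying $\phi(\vec a)$. That entry satisfies $\psi(\vec a)$ exactly when the world selected for $\phi(\rho\vec a)$ at $w$ satisfies $\psi(\rho\vec a)$.
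\end{proof}

Thus $\M^*,(w_0,\id)\Vdash\chi$, which proves Proposition~\ref{prop:transfer}. Notice that each new world is isomorphic, as a first-order structure, to an old one. In particular, any classical background theory true at $w_0$, in the predicates and the constants of $\chi$, remains true.

\begin{theorem}\label{thm:tame}
A tame formula of $\mathcal L_{(=)}$ is valid on all constant domain Stalnakerian frames iff it is a theorem of $\QC_{(=)}$.
\end{theorem}
\begin{proof}
Soundness follows from Theorem~\ref{thm:henkin}. If a tame formula is not a theorem, negate it and replace its free variables by new constants. The result is a consistent tame sentence. It is satisfiable by Theorem~\ref{thm:henkin}, Lemma~\ref{lem:identity}, and Proposition~\ref{prop:transfer}.
\end{proof}

\section{Decidability for Guarded Formulas}\label{sec:guarded}

We now place no restriction on shapes. Our notion of guardedness extends the classical one, in that a guard may also occur in the antecedent of a conditional.

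\begin{definition}
Let $\alpha$ be an atom $P(\vec t\,)$. The formulas \emph{protected by $\alpha$} are generated as follows: $\alpha\then\psi$, $\alpha\would\psi$, and $(\alpha\wedge\psi')\would\psi$ are protected; and if $\phi$ is protected, so are $\psi\then\phi$ and $\psi\would\phi$.

A formula of $\mathcal L_=$ is \emph{guarded} if its quantifiers come in groups $\forall\vec y\,\phi$ satisfying the following condition. Let $V$ consist of $\vec y$ and the free variables of $\phi$. Then either $|V|=1$, or $\phi$ is protected by an atom in which all members of $V$ occur. We read $\exists\vec y(\alpha\wedge\psi)$ as $\neg\forall\vec y(\alpha\then\neg\psi)$.
\end{definition}

If an instance of $\alpha$ is false at every world, then the corresponding instance of any formula it protects is true at every world.

Fix a guarded sentence $\chi$. Choose $k\geq1$ bounding its number of variables, and let $N$ be its depth of nested conditionals. In speaking of subformulas, we treat each group of quantifiers as a unit. The strategy is to arrange the individuals along a single tree, shared by all worlds. A world then becomes a labeling of the tree, and the confirmation criterion becomes a monadic second-order statement about labelings.

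\begin{definition}
A \emph{setting} consists of a number $m\leq k$ and a map from the constants of $\chi$ onto a set $K$, where $m+|K|>0$. Up to isomorphism there are finitely many settings. Given one, let $\mathbb T$ be the tree of finite sequences of pairs $(S,n)$, where $S\subseteq\{1,\dots,m\}$ and $n\in\omega$. On $\mathbb T\times\{1,\dots,m\}$, let $\sim$ be the equivalence relation generated by
\[
(s^\frown(S,n),i)\sim(s,i)\qquad\text{for }i\in S.
\]
Let $D_{\mathbb T}$ be the disjoint union of $K$ and the set of equivalence classes $[s,i]$. The \emph{bag} at $s$ is $K\cup\{[s,1],\dots,[s,m]\}$.

A sentence with parameters from $D_{\mathbb T}$ is \emph{local} if its parameters all lie in one bag. Let $\Lambda$ be the set of local instances of subformulas of $\chi$, with constants replaced by their values. A \emph{tree model} is a Stalnakerian model with domain $D_{\mathbb T}$ in which an atom $P(\vec e\,)$ is true at a world only if it is local.
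\end{definition}

Every individual lies in a bag, and every bag contains $K$. So guardedness gives:
\begin{itemize}
\item[$(\dagger)$] If $\forall\vec y\,\phi$ is a subformula of $\chi$, then every nonlocal instance of $\phi$ is true at all worlds of every tree model.
\end{itemize}
Indeed, if $|V|=1$, there are no nonlocal instances. Otherwise the corresponding instance of the guard is nonlocal, and hence false everywhere.

\begin{claim}\label{cl:tree}
If $\chi$ is satisfiable, then for some setting it is true somewhere in a tree model.
\end{claim}
\begin{proof}
We may assume that the given model is countable. To see this, start with a world satisfying $\chi$, one individual, and the values of the constants of $\chi$. Close under selected worlds and under counterexamples to false universal sentences, for all instances of subformulas of $\chi$ at the worlds obtained. Restrict $R$ and $f$ to the resulting countable set of worlds. The restricted frame is Stalnakerian, and truth of these instances is preserved, by Lemma~\ref{lem:basic}(a).

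Let $K$ be the set of values of the constants, and put $m=\min(k,|D\setminus K|)$. Label the nodes of $\mathbb T$ with $m$-tuples of distinct members of $D\setminus K$, as follows. The root has any such label. For each $s$ and $S$, the labels of the nodes $s^\frown(S,n)$ run through all such tuples that agree on $S$ with the label of $s$. These labels define a map $h\colon D_{\mathbb T}\to D$ that fixes $K$ and is injective on each bag.

Suppose $\vec e$ lies in the bag at $s$, and $\vec b$ is a tuple from $D$, and the two tuples have total length at most $k$. Then some bag contains $\vec e$ together with a tuple $\vec e\,'$ such that $h\vec e\,'=\vec b$. For we may take $S$ to be the set of positions occupied by members of $\vec e$ at $s$, and pass to a suitable $s^\frown(S,n)$.

Keep $W$, $R$, and $f$. Declare $P(\vec e\,)$ true at $w$ iff it is local and $P(h\vec e\,)$ was true at $w$. By induction, each $\phi(\vec e\,)\in\Lambda$ has the truth set that $\phi(h\vec e\,)$ had. For identities, use injectivity on bags. For conditionals, use the fact that $f$ is unchanged. For a universal sentence, an old counterexample lifts by the preceding paragraph, while a new counterexample is local by $(\dagger)$ and so projects to an old one.
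\end{proof}

\begin{definition}\label{def:states}
A \emph{state} is a set $X\subseteq\Lambda$ such that $\bot\notin X$ and, for sentences in $\Lambda$:
\begin{enumerate}
\item $(e=e')\in X$ iff $e$ and $e'$ are the same individual;
\item $(\phi\then\psi)\in X$ iff $\phi\notin X$ or $\psi\in X$;
\item $\forall\vec y\,\phi(\vec y)\in X$ iff every local sentence $\phi(\vec e\,)$ is in $X$.
\end{enumerate}
We say that $X$ satisfies $\psi$ if $\psi\in X$, and that it satisfies $\neg\psi$ otherwise.

Let $\mathcal S_0$ be the set of states. A state $X$ belongs to $\mathcal S_{n+1}$ iff there is a set $L$ of conditionals in $\Lambda$, containing all those not in $X$, with the following property. Assign to each $\phi\would\psi$ in $\Lambda$ the live demand $(\phi,\psi)$ if it is in $L\cap X$, the live demand $(\phi,\neg\psi)$ if it is in $L\setminus X$, and the void demand $(\phi,\bot)$ if it is not in $L$. Then $X$ falsifies none of these demands, and every subfamily containing a live demand is confirmed by a member of $\mathcal S_n$.
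\end{definition}

\begin{claim}\label{cl:states}
$\chi$ is satisfiable iff, for some setting, it belongs to a member of $\mathcal S_N$.
\end{claim}
\begin{proof}
Suppose $\chi$ is satisfiable, and take a tree model from Claim~\ref{cl:tree}. Let $X_w$ be the set of members of $\Lambda$ true at $w$. It is a state by $(\dagger)$. By induction on $n$, every $X_w$ belongs to $\mathcal S_n$. In the inductive step, let $L$ consist of the conditionals whose demand at $w$ is live, and apply Centering and Lemma~\ref{lem:union}.

Conversely, take as worlds the pairs $(X,n)$ with $n\leq N$ and $X\in\mathcal S_n$. An atom $P(\vec e\,)$ is true at $(X,n)$ iff it belongs to $X$. The list of $(X,0)$ has just one entry. For $(X,n+1)$, choose $L$ as in Definition~\ref{def:states}. Lemma~\ref{lem:list} gives a list that meets the associated demands, begins with $(X,n+1)$, and continues with worlds of the form $(Y,n)$. This defines a tree model.

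We show by induction on $\phi\in\Lambda$ that, if $\phi$ has conditional depth at most $n$, then $(X,n)\Vdash\phi$ iff $\phi\in X$. Atoms and Boolean compounds are immediate. The quantifier case follows from clause~3 and $(\dagger)$. If $\phi\would\psi$ has depth at most $n+1$, the induction hypothesis applies to $\phi$ and $\psi$ at every entry of the list of $(X,n+1)$. Since the list meets the demand assigned to $\phi\would\psi$, the conditional is true iff it belongs to $X$. Apply this to $\chi$ and $n=N$.
\end{proof}

We use the theorem of \citet{R69} that the monadic second-order (MSO) theory of the infinite binary tree is decidable. It applies to $\mathbb T$ with its parent relation and a predicate for each last label $S$. To interpret this structure in the binary tree, number the letters so that $S$ is determined by the number modulo $2^m$, and represent the sequence $j_1\cdots j_r$ by $1^{j_1}0\cdots1^{j_r}0$.

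\begin{claim}\label{cl:mso}
For each setting, one can compute an MSO sentence that is true in $\mathbb T$ iff $\chi$ belongs to a member of $\mathcal S_N$.
\end{claim}
\begin{proof}
We have $(s,i)\sim(s',i')$ iff $i=i'$ and every edge on the path between $s$ and $s'$ carries a set containing $i$. This is MSO-definable.

Code a member of $\Lambda$ by a triple $(s,\phi,p)$. Here $s$ is a node, $\phi$ is a subformula of $\chi$, and $p$ maps the free variables of $\phi$ into $K\cup\{1,\dots,m\}$, with $i$ standing for $[s,i]$. There are finitely many pairs $(\phi,p)$. Fix two of them. Whether two nodes then give codes of the same sentence depends only on which relations $(s,i)\sim(s',i')$ hold, in a way that can be computed by comparing the formulas. The same is true of the relations of being the antecedent, the consequent, or an instance of the body of a sentence.

Thus a subset of $\Lambda$ is represented by a finite tuple of sets of nodes, one for each $(\phi,p)$, subject to the MSO condition that codes of the same sentence are treated alike. Definition~\ref{def:states} quantifies only over members and subsets of $\Lambda$, since a subfamily of demands is given by a set of conditionals. It therefore translates into MSO formulas defining $\mathcal S_0,\mathcal S_1,\dots,\mathcal S_N$ in turn.
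\end{proof}

\begin{theorem}\label{thm:guarded}
Satisfiability and validity on Stalnakerian frames are decidable for guarded sentences of $\mathcal L_=$, both with constant and with variable domains.
\end{theorem}
\begin{proof}
For constant domains, combine Claims~\ref{cl:states} and~\ref{cl:mso} with Rabin's theorem. For variable domains, take a new predicate $E$ to represent the local domain, and replace each $\forall\vec y\,\phi$ by $\forall\vec y(\bigwedge_iE(y_i)\then\phi)$. This preserves guardedness and reduces the problem to the constant domain case. Validity reduces to satisfiability by negation.
\end{proof}

The theorem covers all one-variable formulas. It also covers $\exists x\top\wedge\delta$, once a new guard $G(x,y)$ is inserted after $\exists y$. Proposition~\ref{prop:delta} survives this insertion: in the Henkin model, let $G$ hold of all pairs at $w$. So the decision procedure recognizes validities that $\QC_=$ and $\QST$ do not prove.

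\section{The Limits of Axiomatizability}\label{sec:limits}

A single reduction will show that both positive results are sharp. A \emph{tile system} is a finite set of tiles with two binary relations, $\mathrm{Hor}$ and $\mathrm{Ver}$. A \emph{tiling} is a map $\tau$ from $\mathbb N^2$ to tiles such that, for all $m$ and $n$,
\[
(\tau(m,n),\tau(m+1,n))\in\mathrm{Hor}\quad\text{and}\quad(\tau(m,n),\tau(m,n+1))\in\mathrm{Ver}.
\]
\citet{H85} proved that the following problem is $\Sigma^1_1$-complete: given a tile system and a tile $i_0$, is there a tiling with $\tau(0,n)=i_0$ for infinitely many $n$? We need a diagonal version.

\begin{lemma}\label{lem:diagonal}
Given a tile system with a set of marked tiles, it is $\Sigma^1_1$-hard to tell whether there is a tiling in which $\tau(n,n)$ is marked for infinitely many $n$.
\end{lemma}
\begin{proof}
Start with an instance of Harel's problem and add a blank symbol $*$. The new tiles are the pairs $(i,i')$ of old tiles or blanks such that $i=*$ or $(i,i')\in\mathrm{Hor}$. Relate $(i,i')$ to $(j,j')$ horizontally if $j=i'$, and vertically if $i=*$ or $(i,j')\in\mathrm{Ver}$. Mark the tiles with first component $i_0$.

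Given an old solution $\tau$, put $\sigma(m,n)=\tau(m-n,n)$ for $m\geq n$, and $\sigma(m,n)=*$ otherwise. The pairs $(\sigma(m,n),\sigma(m+1,n))$ form a new solution. Conversely, let $\sigma$ give the first components of a new solution, and choose $k$ with $\sigma(k,k)=i_0$. If $\sigma(m,n)$ is not blank, it is $\mathrm{Hor}$-related to $\sigma(m+1,n)$ and $\mathrm{Ver}$-related to $\sigma(m+1,n+1)$. Hence $\tau(m,n):=\sigma(k+m+n,k+n)$ is an old solution.
\end{proof}

Fix a tile system with marked tiles. Take monadic predicates $F,G,H$ and, for each tile $i$, monadic predicates $A_i,B_i$. Write $T_i(x,y)$ for $F(x)\would A_i(y)$. Let $\mathrm{Grid}(x,y)$ be the conjunction of the following, for all tiles $i$:
\begin{enumerate}
\item exactly one of the formulas $T_j(x,y)$ holds;
\item $T_i(x,y)\equiv(F(y)\would B_i(x))$;
\item $T_i(x,y)\then\bigvee_{(i,j)\in\mathrm{Hor}}(G(x)\would A_j(y))$;
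\item $T_i(x,y)\then\bigvee_{(i,j)\in\mathrm{Ver}}(G(y)\would B_j(x))$.
\end{enumerate}
Let $\mathrm{Next}(x,y)$ be
\[
(F(y)\would G(x))\wedge(G(x)\would F(y))\wedge\Big((H(y)\prec H(x))\vee\bigvee_{i\text{ marked}}T_i(x,x)\Big),
\]
and put
\[
\Theta:=\exists x\top\wedge\forall x\forall y\,\mathrm{Grid}(x,y)\wedge\forall x\exists y\,\mathrm{Next}(x,y).
\]

\begin{proposition}\label{prop:tiling}
If $\Theta$ is satisfiable, even with variable domains, then there is a tiling with infinitely many marked diagonal tiles. If there is such a tiling, then $\Theta$ is satisfiable with a constant domain and a universal accessibility relation.
\end{proposition}
\begin{proof}
Let $w\Vdash\Theta$. Choose $a_0,a_1,\dots\in d(w)$ with $w\Vdash\mathrm{Next}(a_n,a_{n+1})$. By Uniformity,
\[
f([G(a_n)],w)=f([F(a_{n+1})],w).
\]
Let $\tau(m,n)$ be the tile $i$ such that $w\Vdash T_i(a_m,a_n)$. Clause~3 gives horizontal matching. Clause~4 gives a tile $j$, vertically matching $\tau(m,n)$, such that $w\Vdash F(a_{n+1})\would B_j(a_m)$. By clause~2, $j=\tau(m,n+1)$. If only finitely many diagonal tiles were marked, then $H(a_{n+1})\prec H(a_n)$ would hold at $w$ for all large $n$, contrary to Lemma~\ref{lem:descent}.

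Conversely, let $\tau$ be given, and let $r(n)$ be the least $j\geq0$ such that $\tau(n+j,n+j)$ is marked. Take $D=\mathbb N$ and distinct worlds $w,u_0,v_0,u_1,v_1,\dots$. This sequence is the list of $w$. The list of any other world is that world followed by the list of $w$. At $u_n$, the extensions are
\[
F=\{n\},\quad G=\{n-1\}\cap\mathbb N,\quad A_i=\{m:\tau(n,m)=i\},\quad B_i=\{m:\tau(m,n)=i\}.
\]
At $v_k$, put $H=\{n:r(n)\leq k\}$. All other extensions are empty. At $w$, the worlds selected for $F(n)$, $G(n)$, and $H(n)$ are $u_n$, $u_{n+1}$, and $v_{r(n)}$, respectively. So $\mathrm{Grid}(m,n)$ holds for all $m,n$. If $\tau(n,n)$ is unmarked, then $r(n+1)=r(n)-1$, and so $H(n+1)\prec H(n)$ holds. Hence $\mathrm{Next}(n,n+1)$ holds for every $n$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $S$ be a set of shapes, and consider the formulas of $\mathcal L_{(=)}$ all of whose conditionals have shapes in $S$. If every member of $S$ is tame, then $\QC_{(=)}$ proves exactly the valid ones. Otherwise the set of valid ones is $\Pi^1_1$-hard, and hence not recursively enumerable. The hardness claim also holds with variable domains.
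\end{theorem}
\begin{proof}
The first claim is Theorem~\ref{thm:tame}. For the second, let $(i,j)\in S$, where $1\leq i\leq j$ and $j\geq2$. Each conditional in $\Theta$ has one free variable in its antecedent and at most two altogether. Give it shape $(i,j)$ by conjoining tautologies $H(z)\then H(z)$, for suitable new variables $z$, to its antecedent and consequent. Bind the new variables universally, leaving the conjunct $\exists x\top$ outside their scope. The result is equivalent to $\Theta$. Its negation is valid iff the tiling problem has no solution, so Lemma~\ref{lem:diagonal} applies.
\end{proof}

For a word $\Pi$ over $\{\forall,\exists\}$, a \emph{$\Pi$-sentence} is one with quantifier prefix $\Pi$ and a quantifier-free matrix. The matrix may contain nested conditionals.

\begin{theorem}\label{thm:prefix}
The following hold with or without identity, and with or without constants.
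\begin{enumerate}[label=\textup{(\alph*)}]
\item If no $\exists$ comes after a $\forall$ in $\Pi$, then satisfiability of $\Pi$-sentences is decidable and coincides with consistency in $\QC_{(=)}$.
\item If $\Pi$ has exactly one $\forall$, and some $\exists$ comes after it, then satisfiability is decidable, but some consistent $\Pi$-sentence is unsatisfiable.
\item In all other cases, satisfiability of $\Pi$-sentences is $\Sigma^1_1$-hard.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Given $\chi=\exists\vec z\,\forall\vec x\,\phi$, replace $\vec z$ by new constants, adding one further constant if there are none at all. Let $\chi'$ be the conjunction of all instances of $\phi$ obtained by putting these constants, or those of $\chi$, for $\vec x$. A model of $\chi$, Henkin or Stalnakerian, gives a model of $\chi'$ of the same kind. A Stalnakerian model of $\chi'$ gives one of $\chi$ when its domain is cut down to the values of the constants, since this does not affect quantifier-free sentences. As $\chi'$ is both tame and guarded, Theorems~\ref{thm:tame} and~\ref{thm:guarded} apply.

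(b) Replace the initial existential variables by constants. The resulting sentence $\forall x\exists\vec y\,\phi$ is satisfiable iff the guarded sentence $\forall x\exists\vec y(G(x,\vec y)\wedge\phi)$ is, where $G$ is new. So satisfiability is decidable. For incompleteness, add vacuous quantifiers to $\delta$.

(c) Here $\Pi$ contains $\forall\forall\exists$ or $\forall\exists\forall$ as a subsequence. Over constant domains, $\Theta$ is equivalent to the result of putting either $\forall x\forall y\exists z$ or $\forall x\exists z\forall y$ in front of $\mathrm{Grid}(x,y)\wedge\mathrm{Next}(x,z)$. Add vacuous quantifiers as needed.
\end{proof}

In classical logic without identity, the prefix $\forall\forall\exists$ is decidable \citep[see][]{BGG97}. Here it is not even axiomatizable.

\begin{remark}
The tame and guarded fragments cannot be merged. For a new predicate $Q$, conjoin the tame sentence $\forall x\forall y\,Q(x,y)$ with the guarded sentence
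\[
\forall x\forall y(Q(x,y)\then\mathrm{Grid}(x,y))\wedge\forall x\exists y(Q(x,y)\wedge\mathrm{Next}(x,y)).
\]
The conjunction is satisfiable iff $\Theta$ is.
\end{remark}

\section{Refinements}\label{sec:refine}

\subsection{The Logic with Variable Domains}

The proof of Claim~\ref{cl:confirm} used a quantifier ranging over all individuals, which $\QST$ lacks. We replace it by a compactness argument.

\begin{theorem}\label{thm:variable}
A tame formula of $\mathcal L_=$ is valid on all variable domain Stalnakerian frames iff it is a theorem of $\QST$. Hence the dichotomy of Theorem~\ref{thm:dichotomy} holds for $\QST$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:henkin}(b), it suffices to satisfy a tame sentence $\chi$ that holds at a world $w_0$ of a variable domain Henkin model $\M$. View $\M$ as a structure with sorts $W$ and $D$. Give it a relation for $d$ and, for each formula $\phi$, relations for $v\Vdash\phi(\vec a)$ and for $v\in f([\phi(\vec a)],w)$. This language is countable. The truth clauses and the conditions on $f$ are first-order statements in it. So we may pass to an $\aleph_1$-saturated elementary extension \citep[\S5.1]{CK90}. That is, we may assume that every finitely satisfiable set of conditions on finitely many elements, with countably many parameters, is realized in $\M$.

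Define $\Sigma$ and $K$ as before, and fix an uncountable set $\Omega\supseteq K$ to be the new global domain. A new world is a pair $(v,\pi)$ such that:
\begin{itemize}
\item $v\in W$, and $\pi$ is an injection from a countable subset of $\Omega$ into $D$ that extends the identity on $K$;
\item each universal sentence that is false at $v$, and is an instance of a subformula of $\chi$ with parameters in $\operatorname{ran}\pi$, has a counterexample in $d(v)\cap\operatorname{ran}\pi$.
\end{itemize}
Any $\pi$ satisfying the first condition can be extended to satisfy the second, by adding counterexamples in $\omega$ stages. The local domain of $(v,\pi)$ is $\pi^{-1}[d(v)]$. An atom $P(\vec a)$ holds there iff $\vec a$ lies in $\operatorname{dom}\pi$ and $v\Vdash P(\pi\vec a)$.

Fix a new world $(w,\rho)$, and put $X=\operatorname{ran}\rho$. Consider the demands $(\phi,\theta,\vec a)$ at $w$ with $\vec a$ in $X$. We regard them as demands on the new worlds $(v,\pi)$ with $\operatorname{dom}\pi\supseteq\operatorname{dom}\rho$, by evaluating $\phi(\sigma\vec a)$ and $\theta(\sigma\vec a)$ at $v$, where $\sigma=\pi\rho^{-1}$. For any $v$, every injection $\sigma\colon X\to D$ fixing $K$ arises in this way. The world $(w,\rho)$ falsifies none of these demands.

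Let $\Delta$ be a family of them containing a live demand. Carry out Step~1 of Claim~\ref{cl:confirm} with $X$ in place of $D$. This gives $C$, $T$, infinite sets $X_t$ for $t\in T$, the formulas $\eta$ and $\gamma_t$, the blocks, and $(\star)$. Consider these conditions on a world $v$ and an individual $b\in D$:
\begin{enumerate}[label=(\roman*)]
\item $v\Vdash\phi(\vec a)\then\theta(\vec a)$ for each $(\phi,\theta,\vec a)\in\Delta$;
\item either $v\Vdash\eta$, or $b\notin C$ and $v\Vdash\gamma_t(b)$ for some $t\in T$.
\end{enumerate}
They have countably many parameters, and they are finitely satisfiable. Indeed, take finitely many demands in $\Delta$, including a live one, and let $v$ be selected at $w$ for the disjunction of their blocks. By Lemma~\ref{lem:basic}, $v$ exists and is selected for each of these blocks that it satisfies. By $(\star)$, it satisfies (i) for the chosen demands. Since it satisfies at least one block, $(\star)$ also gives (ii) for a suitable $b$. By saturation, some $v$ and $b$ satisfy all the conditions.

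If $v\Vdash\eta$, take $\sigma$ to be the identity. Otherwise let $t$ be as in (ii), and pick $a_0\in X_t$. Let $\sigma$ fix $C$, send $a_0$ to $b$, and map $X_s\setminus\{a_0\}$ injectively into $X_s\setminus\{b\}$ for each $s\in T$. Exactly as in Step~3, a new world corresponding to $v$ and $\sigma$ confirms $\Delta$.

Lemma~\ref{lem:list} now supplies a list for $(w,\rho)$. Doing this for every new world gives a Stalnakerian model. For subformulas $\phi$ of $\chi$ and tuples $\vec a$ in $\operatorname{dom}\rho$, we have $(w,\rho)\Vdash\phi(\vec a)$ iff $w\Vdash\phi(\rho\vec a)$. The induction is that of Claim~\ref{cl:truth}. The quantifier case uses the counterexamples in $\operatorname{ran}\rho$. The conditional case uses the fact that every entry $(v,\pi)$ of the list has $\operatorname{dom}\pi\supseteq\operatorname{dom}\rho$. So $\chi$ holds at any new world $(w_0,\pi)$.
\end{proof}

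\subsection{Stronger Outer Modalities}

\citet{KWWa} suggest that an $\mathsf{S5}$ outer modality might make a difference. It does, but in an unexpected direction. Tame completeness persists, whereas guarded decidability is lost.

\begin{theorem}\label{thm:outer}
Consider constant domain Stalnakerian frames.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A tame formula is valid on those with transitive $R$ iff it is provable in $\QC_{(=)}$ with the schema $\nec\phi\then\nec\nec\phi$. It is valid on those with universal $R$ iff it is provable with the further schema $\pos\phi\then\nec\pos\phi$.
\item On either class, satisfiability of $\forall\exists$-sentences, and hence of guarded sentences, is $\Sigma^1_1$-hard.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Soundness is routine. The construction following Theorem~\ref{thm:henkin} puts a consistent sentence $\chi$ in a Henkin model where the schemata hold everywhere. Lemma~\ref{lem:identity} preserves this, since it creates no new truth sets. Build the lists of Section~\ref{sec:tame} after adding to $\Sigma$ the conditionals $\pos\phi\would\bot$ and $\neg\pos\phi\would\bot$, for each antecedent $\phi$ of a conditional in $\chi$. These have tame shapes, and Claim~\ref{cl:confirm} used nothing about $\Sigma$ beyond finiteness and tameness of shapes.

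Let $Z(v,\pi)$ be the set of pairs $(\phi,\vec a)$, with $\phi$ such an antecedent, for which $v\Vdash\neg\pos\phi(\pi\vec a)$. By the first schema, $\neg\pos\phi$ implies $\pos\phi\would\bot$. Since the lists meet void demands, $Z(u')\supseteq Z(u)$ for every entry $u'$ in the list of $u$. By the second schema, $\pos\phi$ implies $\neg\pos\phi\would\bot$, and then $Z(u')=Z(u)$.

Append to the list of $u$, in some well-order, all $u'$ with $Z(u')\supseteq Z(u)$; in the second case, append those with $Z(u')=Z(u)$. Accessibility becomes transitive, or an equivalence relation, respectively. Live demands coming from $\chi$ are still met, because their first entries are unchanged. Void demands coming from $\chi$ are still met, because by Centering $\neg\pos\phi$ implies $\neg\phi$. So Claim~\ref{cl:truth} still holds. In the second case, restrict the model to the equivalence class of $(w_0,\id)$.

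(b) Let $Q$ be a $0$-place predicate, and put
\[
\bigcirc\phi:=(Q\wedge\neg(\neg Q\would\neg\phi))\vee(\neg Q\wedge\neg(Q\would\neg\phi)).
\]
This says that there is a nearest world at which $Q$ has the opposite truth value, and that $\phi$ holds there. Given an instance of Harel's problem, prefix $\forall x\exists y$ to the conjunction of:
\begin{gather*}
\nec(\text{exactly one }A_i(x)\text{ holds}),\qquad A_{i_0}(x)\vee(H(y)\prec H(x)),\\
\nec\bigvee_{(i,j)\in\mathrm{Hor}}(A_i(x)\wedge\bigcirc A_j(x)),\qquad
\nec\bigvee_{(i,j)\in\mathrm{Ver}}(A_i(x)\wedge A_j(y)).
\end{gather*}
Suppose the sentence holds at $w_0$ in a transitive model. Iterating the choice of $y$ gives individuals $a_n$. Iterating the passage to the nearest world with the opposite value of $Q$ gives worlds $w_m$, all in $R(w_0)$. Let $\tau(m,n)$ be the $i$ with $w_m\Vdash A_i(a_n)$. This is a tiling, and by Lemma~\ref{lem:descent}, $\tau(0,n)=i_0$ infinitely often.

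Conversely, given such a tiling, let $r(n)$ be the least $j\geq0$ with $\tau(0,n+j)=i_0$. Take $W=D=\mathbb N$, and give $m$ the list $m,m+1,m+2,\dots$ followed by the remaining worlds. Let $Q$ hold at the even worlds. At $m$, put $A_i=\{n:\tau(m,n)=i\}$ and $H=\{n:r(n)\leq m\}$. Then $R$ is universal, and the sentence holds at $0$ with $y=x+1$. It is turned into a guarded sentence as in Theorem~\ref{thm:prefix}(b).
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The gap between selection on formulas and selection on propositions has a precise location. It does not arise from quantifying into conditionals as such, or from identity or nesting. For it to appear, some conditional must have an open antecedent and at least two free variables. Short of that, every consistent sentence has a model in which selection is defined on all propositions. A Stalnakerian who formulates an application in tame terms can therefore rely on the axioms of 1970 without adopting a linguistic view of propositions. Beyond that point the full logic is unaxiomatizable, but its guarded part is still decidable.

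Three questions remain. First, our decision procedure enumerates the guarded validities, but it does not provide a natural calculus for them. The confirmation criterion suggests looking for a quantified form of Adams's consistency test as a rule of proof.

Second, the procedure passes through Rabin's theorem, and we obtain no elementary bound on its running time. We have not determined the exact complexity of the guarded fragment.

Third, the completeness proof adds worlds that differ from existing ones only in which individuals play which roles. A theorist who rejects such differences will want to know how much of the theorem survives when those worlds are unavailable.

\end{document}
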